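\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}

\title{An elementary proof of Dan's theorem on non-reduced\\ components of Hilbert schemes of smooth space curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For every $d\ge5$, Dan constructed generically non-reduced components of the Hilbert scheme of smooth space curves whose general member lies on a smooth surface of degree $d$ and on no surface of smaller degree. We give a short proof that uses neither Hodge theory nor Voisin's classification of Noether--Lefschetz components. We write down a first-order deformation whose extension to second order would produce a nonzero section of $\OO_{\PP^1}(4-d)$. The proof works in every characteristic other than $2$ and shows that the components have multiplicity exactly $2$.
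\end{abstract}

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic different from $2$.

\begin{theorem}\label{main}
Let $d\ge5$ and $m\ge 2d-2$. Let $\HH$ be the Hilbert scheme of smooth connected curves in $\PP^3_k$ of degree $md+3$ and genus
\[
1+\tfrac12\bigl(md^2+d(m^2-4m-2)+6m+2\bigr).
\]
Then $\HH$ has a generically non-reduced irreducible component whose general member lies on a smooth surface of degree $d$ with Picard number at least $3$, and on no surface of smaller degree. Moreover, this component has multiplicity exactly $2$.
\end{theorem}

For $k=\mathbb C$, and without the last sentence, this is the main theorem of Dan \cite[Theorem 1.1]{D1}.

\paragraph{Previous work.}
Mumford \cite{Mu} found the first non-reduced component, using curves on cubic surfaces. Kleppe and Ottem \cite{KO} found examples on quartics and quintics. Dan's curves lie in the linear systems $|2L+M+mH|$, where $L$ and $M$ are intersecting lines on a surface of degree $d$ and $H$ is a plane section. The main difficulty is to show that these curves fill a whole component.

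Dan transfers the problem to the Hodge locus of $2[L]+[M]$ by Bloch's semiregularity theorem. He finds the dimension of this locus from Voisin's classification of the Noether--Lefschetz components of codimension at most $2d-7$ \cite{V}, together with a computer check. He then deduces non-reducedness from a theorem of Martin-Deschamps and Perrin \cite{MP}.

The shortest later treatments of this Hodge locus that we know are those of Dan \cite[\S2]{D2} and Kloosterman \cite[Proposition 3.1]{Klo}. They dispense with \cite{MP} and the computer, and they cover other combinations of the two lines. Both still rest on Voisin's classification. A different approach uses Maclean's second-order invariant of the variation of Hodge structure, computed in the Jacobian ring. Maclean \cite{Mac} applied it for $d=5$, and Duque Franco and Villaflor Loyola \cite{DV} applied it at Fermat hypersurfaces.

\paragraph{What is new.}
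We use Dan's curves, but give a direct proof from textbook facts, quoting none of the results above. If $N$ is the dimension of the family, we show that the tangent space has dimension at most $N+1$ and that one tangent vector is obstructed. These two facts give at once that the family is a component and that it is non-reduced. The new step is Proposition~\ref{obs}, where both the tangent vector and its obstruction come from the identity
\begin{equation}\label{key}
z\cdot y(yz-2t)=(yz-t)^2-t^2 .
\end{equation}
The extension to odd characteristic and the value of the multiplicity are by-products.

The strategy of obstructing a single excess tangent direction was used on cubic surfaces by Curtin \cite{Cu} and Nasu \cite{N}. Deformations with poles were used to detect obstructions by Mukai and Nasu \cite{MN}. The vanishing in Lemma~\ref{van} is proved as in \cite{D1}. Its use to pass between curves and line bundles is standard; see \cite[\S2]{Kle}. Step~2 of Proposition~\ref{tan} is the algebraic form of an observation of Griffiths and Harris \cite[\S4a]{GH}.

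\paragraph{Conventions and standard facts.}
Put $S=k[x,y,z,w]$ and $k_n=k[t]/(t^{n+1})$. A \emph{deformation of order $n$} of a subscheme is a $k_n$-flat subscheme that reduces to it modulo $t$. It has the same underlying space, so we use the same names for open subsets. We need four facts of deformation theory; see \cite{H,S}.
\begin{itemize}
\item[(a)] Let $\mathcal F'$ be a $k_n$-flat coherent sheaf whose reduction $\mathcal F$ has $H^1(\mathcal F)=0$. Then $H^0(\mathcal F')$ is a free $k_n$-module, with a basis lifting any given basis of $H^0(\mathcal F)$.
\item[(b)] A lift of a regular sequence cuts out a $k_n$-flat subscheme. A deformation of an effective Cartier divisor $Z$ is Cartier, and any element of its ideal that lifts a local equation of $Z$ is a local equation for it.
\item[(c)] Let $X'$ be a first-order deformation of a smooth projective variety $X$. Given a line bundle on $X$, lift its transition functions $u_{ij}$ on an affine cover to $X'$, and write $\tilde u_{ij}\tilde u_{jl}\tilde u_{il}^{-1}=1+t\,o_{ijl}$. The bundle extends to $X'$ if and only if the class of $(o_{ijl})$ in $H^2(\OO_X)$ is zero. This class is additive in the bundle and $k$-linear in the deformation \cite[\S3.3]{S}.
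\item[(d)] Morphisms from affine schemes to a smooth scheme extend over nilpotent thickenings. The same holds relative to any base.
\end{itemize}

\section{The family of curves}

Let $L,M\subset\PP^3$ be distinct lines meeting at a point $p$, and let $X$ be a smooth surface of degree $d$ containing them. The plane they span cuts out a divisor $H=L+M+R$ on $X$. Call $(L,M,X)$ \emph{admissible} if $p\notin R$. In suitable coordinates
\[
L=V(x,y),\quad M=V(x,z),\quad p=(0,0,0,1),\quad X=V(f),\quad f=xA-yzB,
\]
where $A\in S_{d-1}$ and $B\in S_{d-2}$. Then $R=V(x,B)$. Smoothness at $p$ means $A(p)\ne0$, and admissibility means $B(p)\neq0$. Rescaling $x$ and $y$, we always arrange that $A(p)=B(p)=1$.

General forms $A,B$ give an admissible triple. Indeed, a singularity at a given point outside $L\cup M$ imposes four independent linear conditions on $f$, so a general $X$ is smooth there. Along $L\cup M$ we have $df=A\,dx-B(y\,dz+z\,dy)$. This is nowhere zero if $A(p)\ne0$ and $A,B$ have no common zero on $L\cup M$.

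Fix an admissible triple and put $D=2L+M$. We have $K_X\sim(d-4)H$ and
\[
H^2=d,\qquad H\cdot L=H\cdot M=L\cdot M=1,\qquad L^2=M^2=2-d.
\]
The intersection matrix of $H,L,M$ has determinant $(d-1)^2(d-2)\ne0$, so $X$ has Picard number at least $3$.

\begin{lemma}\label{van}
\leavevmode
\begin{itemize}
\item[\rm(i)] $H^1(\OO_X(Z+nH))=0$ for $Z\in\{L,\,M,\,L+M\}$ and all $n\in\mathbb Z$.
\item[\rm(ii)] $H^1(\OO_X(D+nH))=0$ for $n\ge 2d-6$.
\item[\rm(iii)] $D+mH$ is very ample.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The curve $Z$ is a complete intersection in $\PP^3$, so $S_j\to H^0(\OO_Z(j))$ is onto for all $j$. As $H^1(\OO_X(j))=0$, we get $H^1(\OO_X(jH-Z))=0$. Apply Serre duality.

(ii) Use (i) and the sequence
\[
0\to\OO_X(L+M+nH)\to\OO_X(D+nH)\to\OO_L(n+5-2d)\to0.
\]

(iii) Since $R=V(x,B)$ and $M+R=V(x,zB)$, the divisors $(d-2)H-R$ and $(d-1)H-M-R$ are base point free. Their sum is $D+(2d-5)H$, and $m>2d-5$.
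\end{proof}

By Bertini's theorem, $|D+mH|$ has smooth members. Let $C$ be one. It is connected because it is ample. Its degree is $md+3$, and $C^2=14-5d+6m+m^2d$. Adjunction gives the genus in Theorem~\ref{main}, so $[C]\in\HH$.

\begin{lemma}\label{surf}
The only surface of degree at most $d$ containing $C$ is $X$. Every deformation of $C$ of order $n$ lies on exactly one surface defined by a lift of $f$ to $S_d\otimes k_n$.
\end{lemma}

\begin{proof}
The first claim is B\'ezout's theorem, since $\deg C>d^2$. Next,
\[
H^1(\mathcal I_C(d))\cong H^1(\OO_X(dH-C))\cong H^1(\OO_X(D+(m-4)H))^*=0
\]
by Lemma~\ref{van}(ii), because $m-4\ge 2d-6$. Apply (a) to the ideal sheaf of the deformation, twisted by $d$.
\end{proof}

Put $e=\dim\,(x,yz)_d$ and $r=\dim|C|$. We have $H^1(\OO_X(C))=0$ by Lemma~\ref{van}(ii), and $H^2(\OO_X(C))=0$ because $(K_X-C)\cdot H<0$. By Riemann--Roch, $r$ depends only on $d$ and $m$.

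The pairs $(L,M)$ form an irreducible variety of dimension $7$. The admissible triples form an open subset of a $\PP^{e-1}$-bundle over it. The quadruples $(L,M,X,C)$ form an open subset $P$ of a $\PP^r$-bundle over the triples. So $P$ is irreducible of dimension
\[
N=e+r+6.
\]
The morphism $P\to\HH$ is injective. Indeed, $C$ determines $X$, and $C-mH$ has degree $5-2d$ on $L$, degree $4-d$ on $M$, and non-negative degree on every other line of $X$. Hence the closure $W\subset\HH$ of the image of $P$ is irreducible of dimension $N$.

In the next two sections, $(L,M,X,C)$ is any point of $P$.

\section{At most one extra tangent direction}

\begin{proposition}\label{tan}
$\dim T_{[C]}\HH\le N+1$.
\end{proposition}

\begin{proof}
For $g\in S_d$ let $X_g=V(f+tg)\subset\PP^3_{k_1}$. For a divisor $Z$ on $X$, let $o_Z(g)\in H^2(\OO_X)$ be the obstruction (c) to extending $\OO_X(Z)$ to $X_g$. Consider the vector spaces
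\[
E=\{g\in S_d: 2o_L(g)+o_M(g)=0\},\qquad E_0=\{g\in E: o_L(g)=0\}.
\]

\emph{Step 1: $\dim T_{[C]}\HH\le r+\dim E-1$.}
By Lemma~\ref{surf}, the first-order deformation given by $v\in T_{[C]}\HH=\operatorname{Hom}(\mathcal I_C,\OO_C)$ lies on some $X_g$, with $g$ unique modulo $kf$. The condition on $g$ is $g|_C=-v(f)$, so $v\mapsto g$ is linear. Both $\OO_X(C)$ and $\OO_X(H)$ extend to $X_g$, so $g\in E$. The kernel of the resulting map $T_{[C]}\HH\to E/kf$ is the space $H^0(\OO_C(C))$ of deformations inside $X$. It has dimension $r$ because $H^1(\OO_X)=0$.

\smallskip
\emph{Step 2: $\dim E\le\dim E_0+1$.}
Let $Z$ be an effective divisor with local equations $\lambda_i$, and put $u_{ij}=\lambda_i/\lambda_j$. Lifts to $X_g$ satisfy $\tilde u_{ij}\tilde\lambda_j=\tilde\lambda_i+ta_{ij}$ with $a_{ij}$ regular, that is,
\[
\tilde u_{ij}=(\tilde\lambda_i/\tilde\lambda_j)\,(1+t\,a_{ij}/\lambda_i).
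\]
So the cocycle in (c) is the coboundary of the cochain $(a_{ij}/\lambda_i)$ of $\OO_X(Z)$, and $o_Z(g)$ maps to zero in $H^2(\OO_X(Z))$. By Serre duality, $o_Z(g)$ is a linear form on $H^0(\OO_X(K_X))=S_{d-4}$ that kills the polynomials vanishing on $Z$.

For $g\in E$, the form $o_L(g)=-\frac12o_M(g)$ therefore kills both $(x,y)_{d-4}$ and $(x,z)_{d-4}$. Their sum is a hyperplane of $S_{d-4}$, so $o_L$ has rank at most $1$ on $E$.

\smallskip
\emph{Step 3: $\dim E_0\le e+7$.}
If $g\in E_0$, then $\OO_X(L)$ and $\OO_X(M)$ extend to $X_g$. By (a) and Lemma~\ref{van}(i), so do their sections. Thus $X_g$ contains deformations $V(x-t\ell_1,\,y-t\ell_2)$ of $L$ and $V(x-t\ell_3,\,z-t\ell_4)$ of $M$. Here $\ell_1,\ell_2$ are linear forms in $z,w$, and $\ell_3,\ell_4$ are linear forms in $y,w$. Substituting in $f+tg$ gives
\[
g|_L=(\ell_2zB-\ell_1A)|_L,\qquad g|_M=(\ell_4yB-\ell_3A)|_M .
\]
Evaluating at $p$ gives $\ell_1(p)=\ell_3(p)$, which is one condition on the eight coefficients of the $\ell_i$. So the map $g\mapsto(g|_L,g|_M)$ has rank at most $7$ on $E_0$, and its kernel lies in $(x,yz)_d$.

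\smallskip
The three steps give $\dim T_{[C]}\HH\le r+e+7=N+1$.
\end{proof}

\section{An obstructed tangent vector}

\begin{proposition}\label{obs}
Some first-order deformation of $C$ in $\PP^3$ does not extend to second order.
\end{proposition}

\begin{proof}
\emph{Step 1: move the two lines at different speeds, away from $p$.}
We work over $k_1$, so $t^2=0$. The form $A-wB$ vanishes at $p$, so
\[
A-wB\equiv yF+zG \pmod x
\]
for some $F,G\in S_{d-2}$. For $a\in k$, consider the deformation
\[
Q(a)=V(x-atw,\ yz-atw^2)
\]
of the conic $L\cup M$. On $Q(a)$ we have $tx=tyz=0$ and
\[
f=atw(A-wB)=atw(yF+zG).
\]
Put $L'=Q(1)\setminus M$ and $M'=Q(2)\setminus L$. On $L'$ the coordinate $z$ is invertible, so $ty=0$ and $f=twzG$. Likewise $tz=0$ and $f=2twyF$ on $M'$. Hence both lie on
\[
X'=V\bigl(f-tw(2yF+zG)\bigr).
\]
By (b), they are Cartier divisors on $X'\setminus\{p\}$, deforming $L\setminus\{p\}$ and $M\setminus\{p\}$.

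\smallskip
\emph{Step 2: the divisor $2L'+M'$ extends across $p$.}
Let $U_0\subset X$ be the affine neighbourhood of $p$ where $wA\ne0$, and set $w=1$ there. On $U_0$ we have $x=yzB/A$, so $y$ and $z$ are equations of $L$ and $M$. By (b), $yz-t$ is an equation of $L'$ on $U_0\setminus M$, and $yz-2t$ is an equation of $M'$ on $U_0\setminus L$. Consider the function
\[
\varphi=y(yz-2t).
\]
On $U_0\setminus L$ it defines $M'$, since $y$ is a unit. On $U_0\setminus M$ it defines $2L'$, since $z$ is a unit and $z\varphi=(yz-t)^2$ by \eqref{key}. So $V(\varphi)$ and $2L'+M'$ glue to a Cartier divisor $D'\subset X'$ that deforms $D$ and contains $L'$.

By (a) and Lemma~\ref{van}(ii), the section of $\OO_X(D)(m)$ defining $C$ lifts to $\OO_{X'}(D')(m)$. The zero scheme $C'$ of such a lift is a first-order deformation of $C$.

\smallskip
\emph{Step 3: $C'$ does not extend.}
Suppose that $C'$ extends to a deformation $C''$ over $k_2$. By Lemma~\ref{surf}, $C''$ lies on a deformation $X''$ of $X$, and by uniqueness $X''$ reduces to $X'$ modulo $t^2$. The line bundle $\mathcal D=\OO_{X''}(C'')(-m)$ extends $\OO_{X'}(D')$, so there is an exact sequence
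\[
0\longrightarrow\OO_X(D)\xrightarrow{\ t^2\ }\mathcal D\longrightarrow\OO_{X'}(D')\longrightarrow0 .
\]
Complete $U_0$ to an affine open cover $(U_i)$ of $X$. On each $U_i$, lift the section defining $D'$ to a section $s_i$ of $\mathcal D$. On $U_0$ we may take $s_0=y(yz-2t)\,\varepsilon$, where $\varepsilon$ generates $\mathcal D$.

Write $s_i-s_j=t^2c_{ij}$, so that $(c_{ij})$ is a cocycle of $\OO_X(D)\subset\OO_X(D+R)$. Now
\[
D+R=L+H,
\]
so $H^1(\OO_X(D+R))=0$ by Lemma~\ref{van}(i). Hence $c_{ij}=c_i-c_j$ with $c_i\in\Gamma(U_i,\OO_X(D+R))$.

The scheme $L'$ is an affine line over $k_1$, parametrized by $u\mapsto(tu:tu^2:1:u)$. As $X''$ is smooth over $k_2$, fact (d) extends this parametrization to a $k_2$-morphism $\iota\colon\mathbb A^1_{k_2}\to X''$. Since $L'\subset D'$, each $\iota^*s_i$ vanishes modulo $t^2$. Thus $\iota^*s_i=t^2b_i$, where $b_i$ is a regular section of $\OO_X(D)|_L$ over $(U_i\cap L)\setminus\{p\}$. On overlaps,
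\[
b_i-b_j=c_{ij}|_L=c_i|_L-c_j|_L .
\]
So the sections $b_i-c_i|_L$ glue to a section $\delta$ of $\OO_X(D+R)|_L$ that is regular on $L\setminus\{p\}$.

We compute $\delta$ near $p$. The function $yz-t$ vanishes on $L'$, so $\iota^*(yz-t)$ is a multiple of $t^2$ and its square is zero. By \eqref{key},
\[
\iota^*s_0=-t^2\varepsilon/z,\qquad\text{that is,}\qquad b_0=-\varepsilon/z .
\]
Here $z$ is a local parameter of $L$ at $p$, and $\varepsilon$ generates $\OO_X(D+R)|_L$ at $p$ because $p\notin R$. Since $c_0|_L$ is regular at $p$, the section $\delta$ has a pole of order exactly one there.

Thus $\delta$ is a nonzero global section of $\OO_X(L+H)|_L\otimes\OO_L(p)$. This line bundle has degree
\[
(2-d)+1+1=4-d<0,
\]
which is a contradiction.
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $[C]$ lie in the image of $P$. By Proposition~\ref{obs} and (d), $\HH$ is singular at $[C]$. With Proposition~\ref{tan} this gives
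\[
N=\dim W\le\dim_{[C]}\HH<\dim T_{[C]}\HH\le N+1 .
\]
Hence $\dim_{[C]}\HH=N$, and $W$ is an irreducible component of $\HH$. The image of $P$ contains a dense open subset of $W$, and $\HH$ is singular along it. A reduced scheme of finite type over $k$ is generically smooth, so $\HH$ is non-reduced at the generic point of $W$. By Section~2, $C$ lies on a smooth surface of degree $d$ with Picard number at least $3$, and on no surface of smaller degree. This proves Dan's theorem.

For the multiplicity, take $[C]$ general in $W$. Then $[C]$ lies on no other component, the variety $W$ is smooth at $[C]$, and $\HH$ is Cohen--Macaulay there. Since $\dim T_{[C]}\HH=N+1$, we can write
\[
\widehat\OO_{\HH,[C]}\cong k[[\tau,v_1,\dots,v_N]]/J,\qquad \sqrt J=(\tau).
\]
The ideal $J$ has no embedded primes, so $J=(\tau^\nu)$ with $\nu\ge2$. If $\nu\ge3$, every local homomorphism from this ring to $k_1$ would lift to $k_2$, contrary to Proposition~\ref{obs}. So $\nu=2$. \qed

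\end{document}
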